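\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\lam}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\syp}{\mathfrak{sp}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\tr}{\operatorname{tr}}

\title{Singular eigenvalue intersections, irreducible spectra, and controllability of quantum mechanical systems}
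\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A closed quantum system with $m\ge2$ controls is known to be controllable when its consecutive energy levels are joined by conical or weakly conical intersections, provided that intersections occurring at the same value of the control satisfy a rational independence condition. We remove this condition, and the conicity as well. Suppose that the eigenvalues meet only on a set of zero $(m-1)$-dimensional measure, that their multiplicities are at most three, and that no proper group of them splits off smoothly from the others. Then the system is exactly controllable in finite dimension, with a unitary or symplectic Lie algebra, and approximately controllable on the unitary group in infinite dimension. The bound three is optimal. For isolated double intersections and a convex set of controls, our condition is necessary and sufficient for all Hamiltonians with the given spectrum to be controllable.

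We also prove that one conical intersection, at which the other levels are simple, makes controllability equivalent to the absence of invariant subspaces.
\end{abstract}

\section{Introduction}

We are concerned with the controlled Schr\"odinger equation
\begin{equation}\label{eq:sys}
i\dot\psi(t)=H(u(t))\psi(t),\qquad u(t)\in U\subset\R^m,
\end{equation}
on the unit sphere of a complex Hilbert space $\HH$ of finite or infinite dimension $n$. The operators $H(u)$ are self-adjoint, with eigenvalues $\lam_1(u)\le\lam_2(u)\le\cdots$. The model case is $H(u)=H_0+u_1H_1+\dots+u_mH_m$. We say that \eqref{eq:sys} is \emph{controllable} if piecewise constant controls can drive any state to any other, exactly when $n<\infty$ and with arbitrary precision when $n=\infty$.

For $n<\infty$, controllability is decided by the Lie algebra generated by the matrices $iH(u)$ \cite{AD,JS}. For $n=\infty$, the usual criteria ask for non-resonant spectral gaps and for nonzero couplings between eigenvectors \cite{BCCS,CMSB}. Both kinds of test require knowledge of the operators. Motivated by adiabatic control \cite{BCMS}, Boscain, Gauthier, Rossi and Sigalotti found a test involving only the functions $\lam_k(\cdot)$ \cite[Theorems 8 and 13]{BGRS}. It requires all intersections to be conical, and each pair $\lam_j,\lam_{j+1}$ to meet at a point where the remaining eigenvalues are simple.

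In systems with symmetries, intersections may fail to be conical, and they may \emph{pile up}, that is, occur at the same value of $u$. The strongest extension of \cite{BGRS} that we know is due to Liang, Boscain and Sigalotti \cite{LBS}; we follow its restatement in \cite[Section 3]{LPL}. They call a spectrum \emph{weakly conically connected} if every consecutive pair meets, and every intersection is double, is isolated, and opens linearly in at least one direction. They prove controllability on the unitary group for affine Hamiltonians with such a spectrum, under the additional assumption of \emph{rationally unrelated germs}: the gaps that vanish at a common point must be linearly independent over $\mathbb Q$ in every neighbourhood of it. Under the same assumptions, for $m=2$, one control can be frozen at almost any value \cite{LPL}.

These proofs go through the rational independence of the gaps at a generic $u$, which is false in general once intersections pile up. We allow resonances, and show instead that they are constrained by the reflections which the intersections produce in the group of propagators. Our results hold for smooth, possibly nonlinear, dependence on $u$ and allow unbounded control operators. They are as follows.
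\begin{itemize}
\item Assume that the eigenvalues meet on a set of zero $(m-1)$-dimensional measure, have multiplicity at most three, and form an irreducible spectrum (Definition~\ref{d:irr}). If $n=\infty$, the propagators are strongly dense in the unitary group. If $n<\infty$, the Lie algebra is $\su(n)$ or $\syp(n/2)$, up to scalars (Theorem~\ref{t:main}). In particular, \emph{every weakly conically connected spectrum yields controllability, with no condition on the germs}. Higher multiplicities are allowed, unless four eigenvalues that meet at a point satisfy $\lam_a+\lam_d\equiv\lam_b+\lam_c$. Examples show that no hypothesis can be dropped.
\item If there is just one conical intersection at which the other eigenvalues are simple, then \eqref{eq:sys} is controllable if and only if it has no nontrivial invariant subspace (Theorem~\ref{t:one}). Nothing is assumed about the other intersections.
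\item Among spectra with isolated double intersections, over a convex $U$, those which force controllability are exactly those in which no gap $\lam_{j+1}-\lam_j$ is a smooth function on $U$ (Theorem~\ref{t:iff}).
\end{itemize}

Section~\ref{s:main} contains the definitions, the main theorem and the examples. The main theorem is proved in Section~\ref{s:proof}. Section~\ref{s:one} deals with a single intersection, and Section~\ref{s:iff} with the necessity of the spectral condition.

\section{Irreducible spectra and controllability}\label{s:main}

\subsection{Basic definitions and facts}

The following assumption is in force throughout.
\begin{itemize}
\item[{\bf (A)}] The set $U\subset\R^m$ is open and connected, with $m\ge2$. The space $\HH$ is separable, of dimension $2\le n\le\infty$. The operators $H(u)$ are self-adjoint and bounded below, locally uniformly in $u$. The resolvent $(H(u)+i)^{-1}$ is compact and is a smooth function of $u$ in the operator norm.
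\end{itemize}
Smooth always means $C^\infty$. Assumption {\bf (A)} holds in the affine case if $H_0$ is bounded below with compact resolvent and $H_1,\dots,H_m$ are symmetric with $H_0$-bound zero \cite{Kato}. This covers the settings of \cite{BGRS,LBS}.

Let $I$ be $\{1,\dots,n\}$ or $\{1,2,\dots\}$, and let $I^-=\{k\in I\mid k+1\in I\}$. The eigenvalues $\lam_k(u)$, $k\in I$, are repeated according to multiplicity. They are continuous in $u$, and tend to $+\infty$ with $k$ if $n=\infty$. Put
$$Z_k=\{u\in U\mid\lam_k(u)=\lam_{k+1}(u)\},\qquad Z=\bigcup_{k\in I^-}Z_k,$$
with $Z_k=\emptyset$ for $k\notin I^-$. For $u\notin Z_k$, let $V_k(u)$ be the spectral subspace of $\lam_1(u),\dots,\lam_k(u)$.

A \emph{cluster} at $\bar u$ is a maximal set $J$ of indices on which $\lam_k(\bar u)$ is constant. It is a finite interval of $I$. By the Riesz formula, the spectral projection $P_J(u)$ of $\{\lam_k(u)\}_{k\in J}$ and the operator $H(u)P_J(u)$ are smooth near $\bar u$. We write $P_k$ for $P_{\{k\}}$. The operators $e^{itH(u)}$ are strongly continuous in $u$. For these facts see \cite{Kato}.

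Let $G$ be the strong closure, in the unitary group $\mathrm U(\HH)$, of the set of propagators $e^{-it_rH(u_r)}\cdots e^{-it_1H(u_1)}$, with $t_l\ge0$ and $u_l\in U$. Since $H(u)$ has a basis of eigenvectors, recurrence on finite-dimensional tori gives $e^{itH(u)}\in G$ for all real $t$. Hence $G$ is a connected group. When $n<\infty$, let $\fl$ be the real Lie algebra generated by $\{iH(u)\mid u\in U\}$.

Our goal is the following property.
\begin{itemize}
\item[{\bf (C)}] If $n=\infty$, then $G=\mathrm U(\HH)$. If $n<\infty$, then $\fl=\fs$ or $\fl=\fs\oplus i\R$, where either $\fs=\su(n)$, or $n\ge4$ is even and $\fs$ is conjugate to $\syp(n/2)$.
\end{itemize}
Property {\bf (C)} implies controllability. Indeed, for $n<\infty$ the connected group with Lie algebra $\fl$ is then compact, so it consists of propagators \cite{JS}, and it is transitive on the sphere.

\begin{definition}\label{d:sing}
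A point $\bar u\in U$ is a \emph{singular intersection} between $\lam_j$ and $\lam_{j+1}$ if $\{j,j+1\}$ is a cluster at $\bar u$ and $\lam_{j+1}-\lam_j$ is smooth in no neighbourhood of $\bar u$.
\end{definition}

A double intersection is \emph{conical} if the gap is at least $c|u-\bar u|$ near $\bar u$, for some $c>0$. Conical and weakly conical intersections are singular, since a differentiable nonnegative function cannot grow linearly from a zero. The gaps $|u|^3$ and $(u_1^4+u_2^4)^{1/2}$ are singular too, although they open linearly in no direction. The gap $|u|^2$ is not singular.

\begin{definition}\label{d:irr}
For a finite set $D\subset I$, put $p_D(z,u)=\prod_{k\in D}(z-\lam_k(u))$. A set $F\subset I$ \emph{splits off} if, for every $\bar u\in U$ and every cluster $J$ at $\bar u$, the coefficients of $p_{F\cap J}$ are smooth near $\bar u$. The spectrum is \emph{irreducible} if only $\emptyset$ and $I$ split off.
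\end{definition}

\subsection{Irreducibility of the spectrum implies controllability}

We use two further hypotheses.
\begin{itemize}
\item[{\bf (B)}] The set $Z$ has zero $(m-1)$-dimensional Hausdorff measure.
\item[{\bf (N)}] No cluster, at any point, contains four distinct indices $a,b,c,d$ such that $\lam_a+\lam_d=\lam_b+\lam_c$ on the whole of $U$.
\end{itemize}
Hypothesis {\bf (B)} holds if every $Z_k$ is discrete. Hypothesis {\bf (N)} is automatic if all multiplicities are at most three, and it puts no restriction on how intersections pile up.

\begin{theorem}\label{t:main}
Assume {\bf (A)}, {\bf (B)} and {\bf (N)}. If the spectrum is irreducible, then {\bf (C)} holds. In particular, \eqref{eq:sys} is controllable.
\end{theorem}

\begin{corollary}\label{c:main}
Assume {\bf (A)} and {\bf (B)}, and that all multiplicities are at most three. If for every $j\in I^-$ there is a singular intersection between $\lam_j$ and $\lam_{j+1}$, then {\bf (C)} holds. This applies to every weakly conically connected spectrum.
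\end{corollary}

\begin{proof}
Near a singular intersection $\lam_j+\lam_{j+1}$ is smooth, so neither summand is. A set which splits off therefore contains both or neither of $j,j+1$, for every $j$. Thus the spectrum is irreducible.
\end{proof}

In the symplectic case of {\bf (C)}, the sum $\lam_k+\lam_{n+1-k}$ does not depend on $k$. The first and the last gap are then identical, which the hypotheses of \cite{BGRS} and \cite{LBS} both exclude. So Corollary~\ref{c:main} contains the spectral criteria of those papers, including their conclusions on the unitary group.

\subsection{Remarks on Theorem~\ref{t:main}}

The three examples below are affine, with $n=4$ and $U=\R^2$. We denote by $\sigma_x,\sigma_z$ the Pauli matrices. The necessity of irreducibility is the subject of Section~\ref{s:iff}.

\begin{remark}[The symplectic case occurs]
Let $\xi=u_1+iu_2$ and
$$H(u)=\begin{pmatrix}0&M\\ M^*&0\end{pmatrix},\qquad M=\begin{pmatrix}\xi&1\\1&2\xi\end{pmatrix}.$$
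The eigenvalues are $\pm x_1,\pm x_2$, where the singular values $x_1\ge x_2$ of $M$ satisfy
$$x_1x_2=|2\xi^2-1|,\qquad (x_1^2-x_2^2)^2=9|\xi|^4+36u_1^2+4u_2^2.$$
Thus $Z_1=Z_3=\{0\}$ and $Z_2=\{\xi=\pm1/\sqrt2\}$, and all intersections are conical. Since $M$ is symmetric, $iH(u)$ preserves the standard complex symplectic form. By Corollary~\ref{c:main}, $\fl=\syp(2)$.
\end{remark}

\begin{remark}[Hypothesis {\bf (B)} cannot be dropped]\label{r:B}
Consider two uncoupled spins,
$$H(u)=\big((u_1-1)\sigma_z+u_2\sigma_x\big)\otimes1+1\otimes\big((u_1+1)\sigma_z+u_2\sigma_x\big).$$
The eigenvalues are $\pm x\pm y$, with $x=|u-(1,0)|$ and $y=|u+(1,0)|$. All multiplicities are at most two, and every consecutive pair has a singular intersection. However, $Z_2$ is the line $u_1=0$. Product states remain product states, so the system is not controllable.
\end{remark}

\begin{remark}[Multiplicity three is optimal]
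Let
$$H(u)=(2u_1\sigma_z+3u_2\sigma_x)\otimes1+1\otimes(u_1\sigma_z+u_2\sigma_x),$$
which is again not controllable. The eigenvalues are $\pm x\pm y$, with $x=(4u_1^2+9u_2^2)^{1/2}$ and $y=|u|$. Hence $Z=\{0\}$, a point of multiplicity four at which all gaps open linearly.

The spectrum is irreducible. Otherwise some $p_F$ of degree one or two would be smooth near $0$. Its coefficients are positively homogeneous, so they would be polynomials. The sum of its roots would be even and linear, hence zero. This leaves $p_F=z^2-(x\pm y)^2$, but $xy$ is not a polynomial. Only {\bf (N)} fails in this example.
\end{remark}

\begin{remark}
Let $n<\infty$. Under {\bf (B)} the set $U\setminus Z$ is connected and dense (see Section~\ref{s:facts}). Irreducibility then means that $\det(z-H(u))$ has no proper monic factor with smooth coefficients.

Even without {\bf (B)} and {\bf (N)}, the absence of such factors forces the weights of $\fl$ on $\C^n$ to be simple and to form one Weyl orbit, so that the representation is minuscule. Indeed, by Chevalley's restriction theorem each Weyl orbit of weights gives a factor of the characteristic polynomial whose coefficients are polynomials on $\fl$. The same mechanism appears in another context in \cite{Kramer}. The last two examples correspond to the minuscule representation $\C^2\otimes\C^2$.
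\end{remark}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

We first show that $G$ transports eigenvectors, and that it is enough to control two levels while fixing all the others. We then find two such levels by means of roots. Root decompositions are classical in finite-dimensional quantum control \cite{Alt}. Here they are carried out inside compact subgroups of $G$, so that the cases $n<\infty$ and $n=\infty$ are treated together.

\subsection{Some facts on propagators and eigenprojections}\label{s:facts}

Let $V\subset\HH$ be finite-dimensional. An isometry $V\to\HH$ is \emph{attainable} if it is a limit of restrictions $g|_V$ with $g\in G$. Compositions of attainable isometries are attainable. A unitary operator belongs to $G$ if it is attainable on each member of an increasing sequence of finite-dimensional subspaces with dense union.

Let $\fg(V)$ be the closure, among linear maps $V\to\HH$, of the set of limits
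$$\lim_{\delta\downarrow0}\delta^{-1}(g_\delta-1)|_V,\qquad\text{where }g_\delta\in G\text{ and }g_\delta\to1\text{ strongly}.$$
Taking products, inverses and reparametrizations shows that $\fg(V)$ is a real vector space. Moreover, $g\,\fg(V)g^{-1}=\fg(gV)$ for $g\in G$.

\begin{lemma}\label{l:int}
Let $R(s):V\to\HH$, $s\in[0,1]$, be a $C^1$ family of isometries, with $R(0)$ the inclusion and $\dot R(s)R(s)^{-1}\in\fg(R(s)V)$ for all $s$. Then $R(1)$ is attainable. In particular, if $X\in\fg(V)$ and $XV\subset V$, then $e^{sX}$ is attainable for every $s\in\R$.
\end{lemma}

\begin{proof}
The function $d(s)=\inf_{g\in G}\|g|_V-R(s)\|$ is continuous and $d(0)=0$. By hypothesis, $\inf_{g'\in G}\|g'R(s)-R(s+\delta)\|=o(\delta)$ as $\delta\downarrow0$. Considering the products $g'g$, we get $d(s+\delta)\le d(s)+o(\delta)$. A continuous function with nonpositive upper right derivative is nonincreasing, so $d(1)=0$. For the last assertion, note that $X$ is skew-Hermitian on $V$.
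\end{proof}

The next lemma is a form of the adiabatic theorem, close in spirit to the quasi-adiabatic continuation of \cite{HW}.

\begin{lemma}\label{l:kato}
Suppose that $\lam_1(u),\dots,\lam_N(u)$ are simple, with unit eigenvectors $\phi_1,\dots,\phi_N$, and let $v\in\R^m$. Then the map $Y:\phi_k\mapsto(\partial_vP_k(u))\phi_k$ belongs to $\fg(V_N(u))$.
\end{lemma}

\begin{proof}
Fix $t\in\R$ and let $g_\delta=e^{itH(u+\delta v)}e^{-itH(u)}$, which tends strongly to $1$. Insert $\phi_k=P_k(u+\delta v)\phi_k-\delta Y\phi_k+o(\delta)$, whose first term is an eigenvector of $H(u+\delta v)$. This gives
$$\lim_{\delta\downarrow0}\frac{g_\delta\phi_k-\phi_k}{\delta}=it(\partial_v\lam_k)\phi_k+Y\phi_k-e^{it(H(u)-\lam_k(u))}Y\phi_k .$$
The right-hand side thus defines an element of $\fg(V_N(u))$. Average it over $t\in[-T,T]$. The first term cancels. The last one tends to zero as $T\to\infty$, because $Y\phi_k\perp\phi_k$ and $\lam_k(u)$ is simple.
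\end{proof}

We shall select frequencies by averaging, as in \cite{BCCS,Cha}.

\begin{lemma}\label{l:filter}
Let $\Theta$ be self-adjoint, with an orthonormal eigenbasis $(f_k)$ and eigenvalues $(\theta_k)$, and suppose that $e^{is\Theta}\in G$ for all $s\in\R$. Let $V=\mathrm{span}(f_1,\dots,f_N)$ and $Y\in\fg(V)$. Define $Y_\omega$ by keeping only the entries $\langle f_a,Yf_b\rangle$ with $\theta_a-\theta_b=\omega$. Then $\zeta Y_\omega+\bar\zeta Y_{-\omega}\in\fg(V)$ for all $\omega\in\R$ and $\zeta\in\C$.
\end{lemma}

\begin{proof}
This map is the limit, as $T\to\infty$, of
$$\frac1{2T}\int_{-T}^T2\,\mathrm{Re}(\zeta e^{-i\omega s})\,e^{is\Theta}Ye^{-is\Theta}\,ds\in\fg(V).\qedhere$$
\end{proof}

Let $O$ be an open ball and let $S\subset O$ have zero $(m-1)$-dimensional measure. The radial projection from a point $u\in O\setminus S$ is locally Lipschitz away from $u$. Hence the segment $[u,u']$ misses $S$ for almost every $u'\in O$. It follows that any $u,u'\in O\setminus S$ are joined in $O\setminus S$ by two segments of total length at most $2|u-u'|$. In particular, under {\bf (B)}, the set $U\setminus Z$ is dense and polygonally connected.

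The following lemma says that uncoupled levels split off. It extends an argument given in \cite[Section 4]{LPL} for weakly conical intersections and $m=2$.

\begin{lemma}\label{l:split}
Let $J$ be a cluster at $\bar u$, let $D\subset J$, and let $S$ be the union of the $Z_k$ with $k,k+1\in J$. Let $O$ be a small ball centred at $\bar u$, in which $S$ has zero $(m-1)$-dimensional measure. Suppose that
$$P_a\,\partial_vP_b=0\qquad\text{for all }a\in D,\ b\in J\setminus D,\ v\in\R^m,$$
on a dense subset of $O\setminus S$. Then $p_D$ is smooth near $\bar u$.
\end{lemma}

\begin{proof}
Put $P=P_J$, and on the open set $O\setminus S$ put $Q=\sum_{a\in D}P_a$ and $Q'=P-Q$. By continuity, $Q\,\partial_vQ'=0$ on this set. Differentiating $QQ'=0$ gives $(\partial_vQ)Q'=0$, and by adjunction $Q'\partial_vQ=0$. Also $Q(\partial_vQ)Q=0$, since $Q$ is a projection. Therefore $P(\partial_vQ)P=0$, and differentiating $Q=PQP$ yields
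\begin{equation}\label{eq:Q}
\partial_vQ=(\partial_vP)Q+Q\,\partial_vP\qquad\text{on }O\setminus S.
\end{equation}
After shrinking $O$, the right-hand side is bounded. By the observation preceding the lemma, $Q$ is Lipschitz, so it extends continuously to $O$. The integrated form of \eqref{eq:Q} holds on the segments that miss $S$, and by density on all segments of $O$. Thus \eqref{eq:Q} holds on $O$, and $Q$ is smooth by induction on the order of differentiation. The power sums $\sum_{a\in D}\lam_a^r=\tr\big((HP)^rQ\big)$ are then smooth, and so is $p_D$.
\end{proof}

\subsection{Control of two levels implies controllability}

For a finite-dimensional $E\subset\HH$, we let $\SU(E)$ act as the identity on $E^\perp$, and $\su(E)$ as zero. We need the following theorem of \'E.~Cartan.

\begin{theorem}[\cite{GQS}; see also \cite{Wilson}]\label{t:cartan}
Let $V$ be a finite-dimensional complex vector space. An irreducible complex Lie subalgebra of $\mathfrak{gl}(V)$ that contains an operator of rank one is $\mathfrak{sl}(V)$, the algebra of a complex symplectic form, or the sum of one of these with the scalars.
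\end{theorem}

Let $\fh\subset\mathfrak u(V)$ be irreducible and contain $\su(E)$ with $\dim E=2$. Its complexification contains an operator of rank one. Hence $\fh=\fs$ or $\fh=\fs\oplus i\R$, where $\fs$ is $\su(V)$ or a compact symplectic algebra. In the second case $\fs$ commutes with an antiunitary operator of $V$, which is unique up to a phase by Schur's lemma.

\begin{proposition}\label{p:two}
Suppose that $G$ has no nontrivial closed invariant subspace, and that $\SU(E)\subset G$ for some $E$ of dimension two. Then {\bf (C)} holds.
\end{proposition}

\begin{proof}
Let first $n<\infty$. By Theorem~\ref{t:cartan}, the Lie algebra of $G$ is $\fs$ or $\fs\oplus i\R$. The subalgebra $\fl$ is normalized by the propagators, so it is an ideal. It does not consist of scalars, and $\fs$ is simple. Hence $\fl\supset\fs$.

Let now $n=\infty$, and let $\mathcal E=\{gE\mid g\in G\}$. We have $\SU(E')\subset G$ for all $E'\in\mathcal E$, and these planes span a dense subspace. Call two planes \emph{linked} if they are not orthogonal. Nearby planes are linked and $G$ is connected, so any two members of $\mathcal E$ are joined by a finite chain of linked members. We can thus choose a sequence $E_1,E_2,\dots$, dense in $\mathcal E$, in which each plane after the first is linked to an earlier one.

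Put $W_r=E_1+\dots+E_r$, and let $\fh_r\subset\su(W_r)$ be generated by $\su(E_1),\dots,\su(E_r)$. Then $\exp\fh_r\subset G$. A linear operator commuting with $\su(E_l)$ commutes with the projection onto $E_l$ and is a scalar on $E_l$. These scalars agree for linked planes. So $\fh_r$ is irreducible on $W_r$, and a bounded linear operator commuting with all the $\fh_r$ is scalar.

If $\fh_r=\su(W_r)$ for infinitely many $r$, then $G=\mathrm U(\HH)$, since $\bigcup_rW_r$ is dense. Suppose not. For all large $r$, the algebra $\fh_r$ then commutes with an antiunitary operator $\tau_r$ of $W_r$. As $\tau_{r+1}$ commutes with $\fh_r$, it preserves $W_r$, and we can choose its phase so that it extends $\tau_r$. We obtain an antiunitary operator $\tau$ of $\HH$ which, by density, commutes with $\su(E')$ for every $E'\in\mathcal E$.

For $g\in G$, the linear operator $\tau^{-1}g\tau g^{-1}$ commutes with all these algebras, so it is scalar. Fixing $u$, we get $e^{itH(u)}\tau=c(t)\tau e^{itH(u)}$ with $c(t)\in\C$. If $H(u)\phi=\lam\phi$ and $\phi\ne0$, then
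$$e^{itH(u)}\tau\phi=c(t)e^{-it\lam}\tau\phi .$$
Hence $c(t)=e^{i\kappa t}$ for some $\kappa\in\R$, and $\kappa-\lam$ is an eigenvalue whenever $\lam$ is. This is impossible, because the spectrum is bounded below and unbounded above.
\end{proof}

\subsection{Roots and reflections}

In this subsection we assume {\bf (B)}. Fix $u_0\in U\setminus Z$ and an orthonormal basis $(e_k)_{k\in I}$ with $H(u_0)e_k=\lam_k(u_0)e_k$. Identify $\theta\in\R^I$ with a diagonal operator in this basis, and set
$$\ft=\{\theta\in\R^I\mid e^{is\theta}\in G\text{ for all }s\in\R\}.$$
This is a linear subspace of $\R^I$, closed in the product topology. Write $\lam(u)=(\lam_k(u))_{k\in I}$.

\begin{lemma}\label{l:diag}
For every $u\in U\setminus Z$ there is $g_u\in G$ such that $H(u)g_ue_k=\lam_k(u)g_ue_k$ for all $k$. Moreover, $\lam(u)\in\ft$ for every $u\in U$.
\end{lemma}

\begin{proof}
Join $u_0$ to $u$ by a polygonal path in $U\setminus Z$. Along each segment, transport the eigenvectors by Kato's equation $\dot\phi_k=\dot P_k\phi_k$. Its solutions remain an orthonormal eigenbasis, so the transport is unitary. By Lemmas~\ref{l:int} and~\ref{l:kato}, it is attainable on $V_N$ for every $N$, so it belongs to $G$. The product of these transports is $g_u$.

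Now $e^{is\lam(u)}=g_u^{-1}e^{isH(u)}g_u\in G$ for $u\notin Z$. The last assertion follows because $U\setminus Z$ is dense and $\ft$ is closed.
\end{proof}

Let $\mu_k$ be the linear form $\theta\mapsto\theta_k$ on $\ft$. These forms are distinct, as their values at $\lam(u_0)$ increase strictly with $k$. By Lemma~\ref{l:diag}, any linear relation among the $\mu_k$ is satisfied by the $\lam_k$ on all of $U$.

For $\bar u\in U$, let $\fk(\bar u)$ be the set of skew-Hermitian matrices $X=(X_{ab})_{a,b\in I}$ which are block diagonal with respect to the clusters at $\bar u$ and satisfy $e^{sX}\in G$ for all $s\in\R$. The blocks are finite. The Lie product and commutator formulas, applied in each block, show that $\fk(\bar u)$ is a real Lie algebra.

\begin{definition}
A nonzero linear form $\al$ on $\ft$ is a \emph{root at $\bar u$} if there is a nonzero $X\in\fk(\bar u)+i\fk(\bar u)$ such that $X_{ab}\ne0$ implies $\mu_a-\mu_b=\al$. We call $X$ a \emph{root vector}. A \emph{root} is a root at some point. An \emph{$\al$-string} is a maximal sequence of indices $(k_0,\dots,k_r)$ with $\mu_{k_l}=\mu_{k_0}+l\al$. It is \emph{trivial} if $r=0$.
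\end{definition}

If $\al$ is a root, then so is $-\al$, with root vector $X^*$. The matrix $X$ is block diagonal for the clusters at $u$ exactly when $\al(\lam(u))=0$. Therefore \emph{a root $\al$ is a root at $u$ if and only if $\al(\lam(u))=0$}. At such a point each $\al$-string lies in a cluster.

\begin{lemma}\label{l:couple}
Let $a\ne b$ lie in the same cluster at some point $\bar u$. If $P_a(u)\partial_vP_b(u)\ne0$ for some $u\in U\setminus Z$ and $v\in\R^m$, then $\al=\mu_a-\mu_b$ is a root.
\end{lemma}

\begin{proof}
Put $Y_{cd}=\langle g_ue_c,(\partial_vP_d(u))g_ue_d\rangle$. Differentiating $P_cP_d=\delta_{cd}P_d$ shows that $Y$ is skew-Hermitian and that $Y_{ab}\ne0$. By Lemma~\ref{l:kato}, the restriction of $Y$ to $V_N(u_0)$ lies in $\fg(V_N(u_0))$ for every $N$.

By Baire's theorem in the Fr\'echet space $\ft$, there is $\theta\in\ft$ at which distinct forms $\mu_c-\mu_d$ take distinct values. Apply Lemma~\ref{l:filter} with $\Theta=\theta$ and $\omega=\al(\theta)$. The matrix $X=Y_\omega$ is nonzero and consists of the entries of $Y$ with $\mu_c-\mu_d=\al$. Also $Y_{-\omega}=-X^*$.

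Since $\al(\lam(\bar u))=0$, the matrix $X$ is block diagonal for the clusters at $\bar u$. So $\zeta X-\bar\zeta X^*$ preserves $V_N(u_0)$ whenever $N$ is the last index of such a cluster. Lemma~\ref{l:int} now gives $\zeta X-\bar\zeta X^*\in\fk(\bar u)$ for all $\zeta\in\C$. Hence $X$ is a root vector.
\end{proof}

\begin{lemma}\label{l:refl}
Let $\al$ be a root at $\bar u$, and let $s_\al$ be the permutation of $I$ that reverses every $\al$-string.
\begin{enumerate}
\item[(i)] There is $h_\al\in\ft$ whose entries along each $\al$-string $(k_0,\dots,k_r)$ are $-r,-r+2,\dots,r$.
\item[(ii)] Some element of $G$ maps $\C e_k$ to $\C e_{s_\al k}$ for every $k$.
\item[(iii)] If $\sum c_k\mu_k=0$ is a finite linear relation, then $\sum c_k\mu_{s_\al k}=0$.
\item[(iv)] If $\mu_a-\mu_b$ is a root at $\bar u$, then so is $\mu_{s_\al a}-\mu_{s_\al b}$.
\end{enumerate}
\end{lemma}

\begin{proof}
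Let $X$ be a root vector and $h=[X,X^*]$. The matrix $h$ is Hermitian and commutes with $\lam(u_0)$, so it is diagonal. Since $ih\in\fk(\bar u)$, we have $h\in\ft$ and $[h,X]=\al(h)X$. On a block where $X\ne0$, the matrix $X$ is nilpotent and hence not normal. There $0<\tr h^2=\al(h)\tr(XX^*)$. We may therefore rescale $X$ so that $\al(h)=2$. Then $(X,h,X^*)$ is an $\mathfrak{sl}_2$-triple.

The span of the $e_k$ in one string is a module for this triple. On it the eigenvalues of $h$ are simple and differ by even integers, so the module is irreducible. This proves (i), with $h_\al=h$.

The element $w=\exp\big(\frac\pi2(X-X^*)\big)\in G$ exchanges the eigenlines of $h$ with opposite eigenvalues in each such module. This proves (ii). By (i), $\mu_{s_\al k}=\mu_k-\mu_k(h)\al$, which proves (iii). Finally, conjugation by $w$ preserves $\fk(\bar u)$ and turns a root vector for $\beta$ into one for $\beta-\beta(h)\al$. This proves (iv).
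\end{proof}

\subsection{Conclusion of the proof}

Assume {\bf (A)}, {\bf (B)}, {\bf (N)} and irreducibility. Let $\Gamma$ be the graph on $I$ in which $a$ and $b$ are adjacent when $\mu_a-\mu_b$ is a root.

Let $\al$ be a root at $\bar u$ and $J$ a cluster at $\bar u$. By {\bf (N)}:
\begin{itemize}
\item[$(*)$] $J$ contains at most one nontrivial $\al$-string, and this string has two or three elements. Thus $s_\al$ acts on $J$ as the identity or as a transposition.
\end{itemize}

\medskip\noindent{\it Step 1: $\Gamma$ is connected.}
Let $J$ be a cluster at $\bar u$, and let $D$ be a connected component of the subgraph induced on $J$. By Lemmas~\ref{l:couple} and~\ref{l:split}, $p_D$ is smooth near $\bar u$. A component of $\Gamma$ meets $J$ in a union of such sets $D$. It therefore splits off, and equals $I$.

\medskip\noindent{\it Step 2: no string has three elements.}
Let $(p,q,p')$ be an $\al$-string contained in a cluster $J$ at $\bar u$, so that $2\mu_q=\mu_p+\mu_{p'}$. We first claim:
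\begin{itemize}
\item[$(**)$] for every root $\beta$ at $\bar u$, the permutation $s_\beta$ fixes $q$ and preserves $\{p,p'\}$.
\end{itemize}
By Lemma~\ref{l:refl}(iii), if $s_\beta$ fixes two of the three indices, then it fixes the third. Otherwise, by $(*)$, it exchanges two of them and fixes the third. Exchanging $q$ with $p$ would give $2\mu_p=\mu_q+\mu_{p'}$ and hence $\mu_p=\mu_q$, which is false. The same holds for $p'$, and $(**)$ follows.

Next, $D=\{p,q,p'\}$ is a component of the subgraph induced on $J$. Suppose that $x\in D$ is adjacent to $y\in J\setminus D$. Let $\beta=\mu_y-\mu_x$, which is a root at $\bar u$, and consider the $\beta$-string containing $x$ and $y$. There are three cases.
\begin{itemize}
\item The string is $(x,y)$. Then $s_\beta x=y$, contrary to $(**)$.
\item The string is $(x,y,x')$. Then $\{x,x'\}=\{p,p'\}$ by $(**)$. Hence $y=q$, a contradiction.
\item The string is $(y',x,y)$. Applying $(**)$ to this string shows that $s_\al$ fixes $x$, so $x=q$. Then $y,y',p,p'$ are distinct and $\mu_y+\mu_{y'}=\mu_p+\mu_{p'}$, contrary to {\bf (N)}.
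\end{itemize}

Now let $F$ be the set of indices $q$ such that $2\mu_q=\mu_p+\mu_{p'}$ for some $p\ne p'$. It is invariant under every $s_\al$. It does not contain $1$, as evaluation at $\lam(u_0)$ shows. We check that $F$ splits off. Let $D$ be a component of the subgraph induced on a cluster at $\bar u$.

If no edge of $D$ lies in a three-element string, then the ends of each edge are exchanged by some $s_\al$. So $F\cap D$ is $D$ or $\emptyset$.

Otherwise $D=\{p,q,p'\}$ is such a string. By Step 1, $\lam_q=\frac13\sum_{k\in D}\lam_k$ is smooth near $\bar u$. The set $F\cap D$ is $D$ or $\{q\}$, because $s_\al p=p'$.

In both cases $p_{F\cap D}$ is smooth near $\bar u$. Thus $F$ splits off, and $F=\emptyset$ since $1\notin F$. This completes Step 2.

\medskip\noindent{\it Step 3: $\gamma_k=\mu_{k+1}-\mu_k$ is a root for every $k\in I^-$.}
Suppose that $x$ is adjacent to $y$ and to $y'$, with $y$ strictly between $x$ and $y'$. Choose $\bar u$ at which $\mu_{y'}-\mu_x$ is a root. Clusters are intervals, so $x,y,y'$ lie in one cluster at $\bar u$. Hence $\beta=\mu_y-\mu_x$ is also a root at $\bar u$. By $(*)$ and Step 2, $s_\beta$ exchanges $x$ and $y$ and fixes $y'$. By Lemma~\ref{l:refl}(iv), $y$ and $y'$ are adjacent.

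So two neighbours of a vertex that lie on the same side of it are adjacent. Every shortest path in $\Gamma$ is therefore monotone. A shortest path from $k$ to $k+1$ exists by Step 1, and it must be a single edge.

\medskip\noindent{\it Step 4: every nontrivial $\gamma_k$-string has the form $(l,l+1)$.}
Let $(a,b)$ be a $\gamma_k$-string. Evaluation at $\lam(u_0)$ gives $b>a$. Suppose that $b>a+1$ and put $\beta=\gamma_a$. Then $\beta(\lam(u_0))<\gamma_k(\lam(u_0))$.

At a point where $\gamma_k$ is a root, the indices $a,a+1,b$ share a cluster, and $\beta$ is a root as well. By $(*)$, the entries of $h_\beta$ at $a$ and $b$ are $-1$ and $0$. Hence $\gamma_k(h_\beta)=1$. It follows that $h_\beta$ has entry $1$ at $k+1$ or entry $-1$ at $k$. So there is a $\beta$-string $(x,k+1)$ with $x\le k$, or a $\beta$-string $(k,y)$ with $y\ge k+1$. In both cases $\beta(\lam(u_0))\ge\gamma_k(\lam(u_0))$, a contradiction.

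\medskip\noindent{\it Step 5: some $\gamma_k$ has only one nontrivial string.}
Partition $I^-$ into classes by declaring $k$ and $l$ equivalent when $\gamma_k=\gamma_l$. By Step 2, no class contains two consecutive indices. If $K$ is the class of $k$, Step 4 and Lemma~\ref{l:refl}(i) give
$$\gamma_l(h_{\gamma_k})=2\cdot\mathbf 1_K(l)-\#\big(K\cap\{l-1,l+1\}\big),\qquad l\in I^- .$$
The left-hand side depends only on the class of $l$. Regard $I^-$ as a path, in which $l$ has neighbours $l\pm1$. Then equivalent indices have the same number of neighbours in each class.

In particular, an endpoint of $I^-$ can only be equivalent to an endpoint. By induction, the distance to the set of endpoints is constant on each class. If $n=\infty$, it follows that $\{1\}$ is a class. If $n<\infty$, each class is contained in some set $\{k,n-k\}$. Since consecutive indices are not equivalent, $\{\lfloor n/2\rfloor\}$ is a class.

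\medskip
Let $\{k\}$ be a class. A root vector $X$ for $\gamma_k$ has $X_{k+1,k}$ as its only nonzero entry. Hence $\SU(E)\subset G$ for $E=\mathrm{span}(e_k,e_{k+1})$.

A closed $G$-invariant subspace is invariant under $e^{itH(u_0)}$, so it is spanned by some of the $e_l$. By Step 3 and Lemma~\ref{l:refl}(ii), it contains $e_l$ if and only if it contains $e_{l+1}$. It is therefore trivial. Proposition~\ref{p:two} gives {\bf (C)}, and Theorem~\ref{t:main} is proved.\hfill$\square$

\section{A single intersection and controllability}\label{s:one}

Theorem~\ref{t:main} uses intersections of all the levels. When one intersection does not pile up with any other, the remaining ones are needed only to exclude invariant subspaces. Hypotheses {\bf (B)} and {\bf (N)} are not assumed in this section.

\begin{theorem}\label{t:one}
Assume {\bf (A)}. Let $\bar u$ be a singular intersection between $\lam_j$ and $\lam_{j+1}$, near which $Z_j$ has zero $(m-1)$-dimensional measure; for instance, a conical or weakly conical intersection. Suppose that the other eigenvalues of $H(\bar u)$ are simple. Then the following are equivalent:
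\begin{enumerate}
\item[(i)] system \eqref{eq:sys} is controllable;
\item[(ii)] no nontrivial closed subspace is invariant under all the $e^{itH(u)}$, $t\in\R$, $u\in U$;
\item[(iii)] property {\bf (C)} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (iii) implies (i), and (i) implies (ii). Let $E(u)$ be the range of $P_{\{j,j+1\}}(u)$ for $u$ near $\bar u$. By Proposition~\ref{p:two}, it suffices to prove that $\SU(E(\bar u))\subset G$.

The function $\lam_{j+1}$ is smooth in no neighbourhood of $\bar u$. By Lemma~\ref{l:split}, there are points $u^r\to\bar u$ outside $Z_j$ and vectors $v^r$ such that
$$X_r=P_{j+1}(u^r)\,\partial_{v^r}P_j(u^r)\ne0 .$$
Fix $N\in I$ with $N>j$, and put $\omega_r=\lam_{j+1}(u^r)-\lam_j(u^r)$. Then $\omega_r>0$ and $\omega_r\to0$. The other gaps $\lam_{k+1}(u^r)-\lam_k(u^r)$ with $k\le N$ have positive limits. For large $r$, the first $N$ eigenvalues of $H(u^r)$ are thus simple, and
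$$|\lam_a(u^r)-\lam_b(u^r)|=\omega_r,\quad a\in I,\ b\le N,\qquad\text{implies}\qquad\{a,b\}=\{j,j+1\}.$$
Apply Lemma~\ref{l:kato}, and then Lemma~\ref{l:filter} with $\Theta=H(u^r)$ and $\omega=\omega_r$. We find that $\zeta X_r-\bar\zeta X_r^*$ restricts to an element of $\fg(V_N(u^r))$ for every $\zeta\in\C$. The exponentials of these operators generate $\SU(E(u^r))$. By Lemma~\ref{l:int}, every element of this group is attainable on $V_N(u^r)$.

As $r\to\infty$, the projections onto $E(u^r)$ and $V_N(u^r)$ converge in norm to those onto $E(\bar u)$ and $V_N(\bar u)$. So every element of $\SU(E(\bar u))$ is attainable on $V_N(\bar u)$. Since $N$ is arbitrary, $\SU(E(\bar u))\subset G$.
\end{proof}

\begin{remark}
The simplicity of the other eigenvalues cannot be dropped. In Remark~\ref{r:B}, the algebra $\fl=\su(2)\oplus\su(2)$ is irreducible and two conical intersections pile up at $(1,0)$, but the system is not controllable.
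\end{remark}

\begin{remark}
Condition (ii) is often automatic. Let $H(u)=-\Delta+V(x)+u\cdot x$ on a bounded connected open set $\Omega\subset\R^m$, with Dirichlet conditions and bounded real $V$. An orthogonal projection commuting with all the $H(u)$ commutes with the coordinates, so it is multiplication by an indicator function. It also preserves the line spanned by the positive ground state, so it is $0$ or $1$. Hence one conical intersection, with the other levels simple, gives $G=\mathrm U(L^2(\Omega))$.
\end{remark}

\section{Equivalence between the spectral condition and controllability of all isospectral systems}\label{s:iff}

A test that sees only the eigenvalues gives the same answer for all Hamiltonians with those eigenvalues. We now show that, for isolated double intersections, no such test can do better than Corollary~\ref{c:main}.

\begin{theorem}\label{t:iff}
Assume {\bf (A)}, with $U$ convex. Suppose that all multiplicities are at most two and that every $Z_k$ is discrete. Then the following are equivalent:
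\begin{enumerate}
\item[(i)] for every $j\in I^-$ there is a singular intersection between $\lam_j$ and $\lam_{j+1}$;
\item[(ii)] every Hamiltonian that satisfies {\bf (A)} and has the eigenvalues $\lam_k(u)$, $k\in I$, $u\in U$, defines a controllable system.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary~\ref{c:main}, (i) implies (ii). Suppose that (i) fails for some $j$. Then $\lam_j$ is smooth on $U\setminus Z_{j-1}$, and $\lam_{j+1}$ is smooth on $U\setminus Z_{j+1}$. We build a block-diagonal Hamiltonian with the same eigenvalues.

The sets $Z_{j-1}$ and $Z_j$ are disjoint, discrete and closed in $U$. Let $O\subset U\setminus Z_j$ be a union of disjoint open balls, one centred at each point of $Z_{j-1}$. Over $O\setminus Z_{j-1}$, the eigenspaces of $\lam_j$ form a smooth line bundle $L$. We have $\mathrm H^2(O;\Z)=0$ and $\mathrm H^3(U;\Z)=0$. By the Mayer--Vietoris sequence, the restriction map
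$$\mathrm H^2(U\setminus Z_{j-1};\Z)\to\mathrm H^2(O\setminus Z_{j-1};\Z)$$
is onto. Line bundles are classified by their first Chern class. So there is a smooth Hermitian line bundle $L'$ over $U\setminus Z_{j-1}$ whose restriction to $O\setminus Z_{j-1}$ is unitarily isomorphic to $L$.

Consider two bundles, each with a self-adjoint endomorphism:
\begin{itemize}
\item over $U\setminus Z_{j-1}$, the bundle $V_{j-1}(u)\oplus L'_u$ with $H(u)|_{V_{j-1}(u)}\oplus\lam_j(u)$, where $V_0=0$;
\item over $O$, the bundle $V_j(u)$ with $H(u)|_{V_j(u)}$.
\end{itemize}
They are isomorphic on the overlap, so they glue to a smooth Hermitian bundle over $U$. Since $U$ is convex, radial parallel transport for a unitary connection trivializes this bundle. We obtain a smooth family $H_-(u)$ of Hermitian $j\times j$ matrices with eigenvalues $\lam_1(u),\dots,\lam_j(u)$.

Repeat the construction with $Z_{j+1}$, $\lam_{j+1}$, $V_{j+1}(u)^\perp$ and $V_j(u)^\perp$ in place of $Z_{j-1}$, $\lam_j$, $V_{j-1}(u)$ and $V_j(u)$. If $n=\infty$, the bundles have infinite rank, but their transition functions and the resolvents are smooth in the operator norm, so the same trivialization applies. This gives a family $H_+(u)$ with eigenvalues $\lam_k(u)$, $k>j$.

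The Hamiltonian $H_-\oplus H_+$ satisfies {\bf (A)} and has the prescribed eigenvalues. It has an invariant subspace of dimension $j$, so (ii) fails.
\end{proof}

\begin{remark}
The Hamiltonian just constructed is smooth but need not be affine. We do not characterize the spectra that force controllability among affine Hamiltonians only.

With triple eigenvalues, irreducibility is sufficient but no longer necessary. The matrix $\left(\begin{smallmatrix}0&u^*\\u&0\end{smallmatrix}\right)$, with $u\in\C^2=\R^4$, has the reducible spectrum $\{-|u|,0,|u|\}$. Yet every smooth Hamiltonian with this spectrum has $\fl=\su(3)$. Indeed, a proper subalgebra of $\su(3)$ is reducible or conjugate to $\mathfrak{so}(3)$. Either case would give a smooth map $x:\R^4\to\R^3$ with $|x(u)|=|u|$, whose differential at $0$ would be injective.
\end{remark}

\end{document}
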